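\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Unramified cohomology of degree three for groups of order $p^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the third unramified cohomology group of the field of invariants of a group of order $p^5$ over the complex numbers. For every prime $p\ge5$, we prove that it is nonzero exactly when the group lies in one of the isoclinism families $\Phi_6$, $\Phi_7$, $\Phi_{10}$. This had been verified by machine for $p=5$ and $p=7$. It follows that Noether's problem has a negative answer for the families $\Phi_6$ and $\Phi_7$, where the unramified Brauer group gives no obstruction. The proofs use Chern classes of representations and automorphisms of order two.
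\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group and $k$ a field, and let $k(G)$ be the field of invariant rational functions on the regular representation of $G$ over $k$. Noether's problem asks whether $k(G)$ is rational over $k$. For $k=\C$ the first negative answers are due to Saltman \cite{Sal84a}, who used the unramified Brauer group. That group is the case $i=2$ of the unramified cohomology groups
\[H^i_\nr(G):=H^i_\nr(\C(G)/\C,\Q/\Z)\]
of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. These vanish for $i>0$ if $\C(G)$ is rational, stably rational, or merely retract rational (see \cite{Mer}).

In this paper we consider groups of order $p^5$, for $p$ an odd prime. This is the first interesting order for $p$-groups, since $\C(G)$ is rational if $|G|$ divides $p^4$ \cite{CK}. The groups of order $p^5$ fall into ten isoclinism families $\Phi_1,\dots,\Phi_{10}$ \cite{Jam}, and the stable isomorphism class of $\C(G)$ depends only on the family \cite{BB}. Hoshi, Kang and Kunyavski\u{\i} \cite{HKK} showed that $H^2_\nr(G)\neq0$ exactly for $\Phi_{10}$; see also \cite{Mor}.

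Less is known in degree three. For every odd $p$, Peyre \cite{Pey08} constructed a group of order $p^{12}$ with $H^2_\nr=0$ and $H^3_\nr\ne0$, and Hoshi, Kang and Yamasaki \cite{HKY16} lowered the order to $p^9$. In \cite{HKY20} the same authors treated the groups of order $p^5$ by computer, for $p=3,5,7$. They found that $H^3_\nr(G)$ is nonzero exactly for $\Phi_7$ if $p=3$, and exactly for $\Phi_6$, $\Phi_7$, $\Phi_{10}$ if $p=5$ or $7$. This left open the primes $p\ge11$, and with them Noether's problem for $\Phi_6$ and $\Phi_7$. We prove the following, by an argument that is uniform in $p$ and uses no machine computation.

\begin{thm}\label{main}
Let $p\ge5$ be a prime and let $G$ be a group of order $p^5$. Then $H^3_\nr(G)\ne0$ if and only if $G$ belongs to $\Phi_6$, $\Phi_7$ or $\Phi_{10}$.
\end{thm}

We rely on the work of Saltman and Peyre, which describes $H^3_\nr(G)$ as a subquotient of $H^4(G,\Z)$: one takes the classes whose residues vanish, modulo second Chern classes of representations. We do not compute $H^4(G,\Z)$. In each of the three families we construct one class and test it on one abelian subgroup of order $p^3$. An automorphism of order two then controls the Chern classes for $\Phi_7$ and $\Phi_{10}$, and controls the residues for $\Phi_6$.

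The theorem decides retract rationality for nine of the ten families.

\begin{cor}\label{noether}
Let $p\ge5$ be a prime and let $G$ be a group of order $p^5$.
\begin{enumerate}[(a)]
\item If $G$ belongs to $\Phi_6$ or $\Phi_7$, then $k(G)$ is not retract rational over any field $k$ of characteristic zero, although $H^2_\nr(G)=0$.
\item If $G$ does not belong to $\Phi_5$, then $\C(G)$ is retract rational if and only if $H^3_\nr(G)=0$.
\end{enumerate}
\end{cor}

Together with \cite{CK} and the case $p=3$ of \cite{HKY20}, this shows that for every odd prime $p$ the least order of a $p$-group with $H^2_\nr=0$ and $H^3_\nr\neq0$ is $p^5$. The family $\Phi_5$ consists of the two extraspecial groups. We do not decide whether their fields of invariants are retract rational. Nor do we compute the order of $H^3_\nr(G)$ when it is nonzero.

\medskip

{\bf Structure of the manuscript:} Section~\ref{background} collects the results that we quote and fixes representatives of the families. We treat $\Phi_7$ and $\Phi_{10}$ together in Section~\ref{seven ten}, and $\Phi_6$ in Section~\ref{six}. Section~\ref{vanishing} contains the vanishing statements for the other families, followed by the proofs of Theorem~\ref{main} and Corollary~\ref{noether}.

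\section{Unramified classes and groups of order $p^5$}\label{background}

We first recall the group-theoretic description of $H^3_\nr(G)$ and deduce a criterion for a class to be unramified. We then introduce the groups to which it will be applied. From now on $p\ge5$ is a prime.

\subsection{Chern classes and residues}

Let $G$ be a finite group. For $i\ge1$ we identify $H^i(G,\Q/\Z)$ with $H^{i+1}(G,\Z)$. In particular $\wh G:=\Hom(G,\Q/\Z)=H^2(G,\Z)$. We regard $\F_p$ as a subgroup of $\Q/\Z$. The resulting map $\delta:H^i(G,\F_p)\to H^{i+1}(G,\Z)$ is the integral Bockstein, and $\beta$ denotes its reduction modulo $p$.

Let $\Ch(G)\subseteq H^4(G,\Z)$ be the subgroup generated by the second Chern classes of the complex representations of $G$. It contains the subgroup $\Dec(G)$ generated by the products $\chi\chi'=c_2(\chi\oplus\chi')$ with $\chi,\chi'\in\wh G$. By the Whitney formula, $\Ch(G)/\Dec(G)$ is generated by the classes $c_2(\rho)$ with $\rho$ irreducible of degree greater than one. For $\chi\in\wh G$ we have
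\begin{equation}\label{twist}
c_2(\rho^\vee)=c_2(\rho),\qquad c_2(\rho\otimes\chi)\equiv c_2(\rho)\pmod{\Dec(G)}.
\end{equation}

Let $g\in G$, with centralizer $C_G(g)$, and let $\xi\in H^3(G,\Q/\Z)$. The pullback of $\xi$ along the homomorphism $\Z\times C_G(g)\to G$, $(n,h)\mapsto g^nh$, lies in
\[H^3(\Z\times C_G(g),\Q/\Z)=H^3(C_G(g),\Q/\Z)\oplus H^2(C_G(g),\Q/\Z).\]
Its second component is the \emph{residue} $\partial_g\xi$.

\begin{thm}[Saltman, Peyre]\label{peyre}
Let $G$ be a finite group, and consider the inflation map $H^3(G,\Q/\Z)\to H^3(\C(G),\Q/\Z)$.
\begin{enumerate}[(a)]
\item Its kernel is $\Ch(G)$.
\item It maps $\bigcap_{g\in G}\ker\partial_g$ onto $H^3_\nr(G)$.
\end{enumerate}
\end{thm}

For part (a), the kernel is the image of the cycle map $\mathrm{CH}^2(BG)\to H^4(G,\Z)$ by \cite{Pey99}, and $\mathrm{CH}^2(BG)$ is generated by Chern classes \cite{Pey99}, \cite{Tot}. Part (b) is contained in \cite[Theorem~1]{Pey08}, which builds on \cite{Sal95}.

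If $g_1,\dots,g_n\in G$ commute, they define a homomorphism $\Z^n\to G$. We write $g_1\wedge\dots\wedge g_n\in H_n(G,\Z)$ for the image of the fundamental class. For an abelian subgroup $B$, this gives a homomorphism $\Lambda^nB\to H_n(G,\Z)$ \cite[Chapter~V, \S6]{Bro}. We call a class $\xi\in H^3(G,\Q/\Z)$ \emph{atoral} if $\langle\xi,g_1\wedge g_2\wedge g_3\rangle=0$ for every commuting triple.

Every class in $\Dec(G)$ is atoral. Indeed, $\chi\chi'$ is the cup product of $\chi\in H^1(G,\Q/\Z)$ with $\chi'\in H^2(G,\Z)$, and the torsion class $\chi'$ pulls back to zero in $H^2(\Z^3,\Z)$.

Bogomolov \cite{Bog} identified $H^2_\nr(G)$ with the group of classes in $H^2(G,\Q/\Z)$ that vanish on $g_1\wedge g_2$ for every commuting pair. This group is zero if $|G|$ divides $p^4$ \cite{Bog}, \cite{CK}, and also if $|G|=p^5$ and $G$ is not in $\Phi_{10}$ \cite{HKK}.

\begin{lem}\label{criterion}
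Let $G$ have order $p^5$ and let $\xi\in H^3(G,\Q/\Z)$.
\begin{enumerate}[(a)]
\item If all residues of $\xi$ vanish, then $\xi$ is atoral.
\item Suppose that $\xi$ is atoral and is not in $\Ch(G)$. Suppose also that $G$ is not in $\Phi_{10}$, or that $\xi$ is inflated from the quotient of $G$ by its center. Then $H^3_\nr(G)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
For commuting $h,h'\in C_G(g)$ we have $\langle\partial_g\xi,h\wedge h'\rangle=\pm\langle\xi,g\wedge h\wedge h'\rangle$. This proves (a), and it shows in (b) that $\partial_g\xi\in H^2_\nr(C_G(g))$. That group is zero unless $g$ is central and $G$ is in $\Phi_{10}$. In the remaining case $\xi$ is inflated from $G/\langle g\rangle$, so its pullback to $\Z\times G$ comes from the second factor and again $\partial_g\xi=0$. Now apply Theorem~\ref{peyre}.
\end{proof}

We will use the Hochschild--Serre spectral sequence of a central extension $1\to Z\to G\to Q\to1$, with class $\varepsilon\in H^2(Q,Z)$, and we write $F^\bullet$ for the filtration on its abutment. With coefficients in $\Z$ it is multiplicative, and its row $E_2^{*,1}$ is zero. With coefficients in $\Q/\Z$, the differential
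\begin{equation}\label{d2}
d_2:H^i(Q,\wh Z)\to H^{i+2}(Q,\Q/\Z)
\end{equation}
is cup product with $\varepsilon$ up to sign \cite{HS}, and the row $E_2^{*,2}$ is zero if $Z$ is cyclic.

\subsection{The ten families}\label{families}

Isoclinic groups have stably isomorphic fields of invariants over $\C$, by Bogomolov and B\"ohning \cite{BB}. Unramified cohomology and retract rationality are preserved by stable isomorphism, so it is enough to consider one group in each family.

We need the following facts from the classification in \cite{Jam}. Each of $\Phi_1,\Phi_2,\Phi_3,\Phi_4,\Phi_9$ contains a group with an abelian subgroup of index $p$, and $\Phi_8$ contains a metacyclic group. A group $G$ of order $p^5$ lies in
\begin{itemize}
\item $\Phi_5$ if it has class $2$ and center of order $p$;
\item $\Phi_6$ if it has class $3$ and $[G,G]$ has order $p^3$;
\item $\Phi_7$ if it has class $3$, center of order $p$, and $[G,G]\simeq(\Z/p)^2$;
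\item $\Phi_{10}$ if it has class $4$ and no abelian subgroup of index $p$.
\end{itemize}

Consider the Lie algebras over $\F_p$ with basis $e_1,\dots,e_5$ whose nonzero brackets $[e_i,e_j]$, for $i<j$, are
\begin{align*}
\g_5:&\quad [e_1,e_2]=[e_3,e_4]=e_5;\\
\g_6:&\quad [e_1,e_2]=e_3,\quad [e_1,e_3]=e_4,\quad [e_2,e_3]=e_5;\\
\g_7:&\quad [e_1,e_2]=e_3,\quad [e_1,e_3]=[e_2,e_4]=e_5;\\
\g_{10}:&\quad [e_1,e_2]=e_3,\quad [e_1,e_3]=e_4,\quad [e_1,e_4]=[e_2,e_3]=e_5.
\end{align*}
They are nilpotent of class less than $p$. Thus the Baker--Campbell--Hausdorff formula makes the set $\g_i$ into a group $G_i$ of exponent $p$; this is the Lazard correspondence \cite[Chapter~10]{Khu}. Subalgebras, ideals and automorphisms of $\g_i$ are the same as subgroups, normal subgroups and automorphisms of $G_i$, and the lower central series agree. Conjugation by $h$ is $\exp(\ad h)$, so two elements commute exactly when their bracket is zero. By the list above, $G_i$ lies in $\Phi_i$. (For $i=10$, the absence of an abelian subgroup of index $p$ is part of Lemma~\ref{faithful}.)

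\section{The families $\Phi_7$ and $\Phi_{10}$}\label{seven ten}

In this section $G$ is $G_7$ or $G_{10}$. We will obtain an unramified class by inflation from the quotient of $G$ by its center, and we will separate it from the Chern classes by its sign under an involution.

The center of $G$ is $Z=\langle e_5\rangle$. Put $Q=G/Z$, and let $A\simeq\F_p^3$ be the abelian normal subgroup of $Q$ with basis $e_2,e_3,e_4$. Then $Q=A\rtimes\langle e_1\rangle$, where $e_1$ acts unipotently on $A$. Define an automorphism $\iota$ of $G$ by
\[\iota=\operatorname{diag}(-1,1,-1,1,1)\ \text{ on }\g_7,\qquad \iota=\operatorname{diag}(-1,1,-1,1,-1)\ \text{ on }\g_{10}.\]
In both cases $\iota$ acts on $A$ as $\operatorname{diag}(1,-1,1)$.

\subsection{The Chern classes}

\begin{lem}\label{faithful}
An irreducible representation of $G$ that is nontrivial on $Z$ has degree $p^2$, and it is determined by its central character. The image in $Q$ of an abelian subgroup of $G$ has order at most $p^2$.
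\end{lem}

\begin{proof}
Let $g=\sum a_ie_i\notin Z$, and let $j\le4$ be the least index with $a_j\neq0$. In $\g_{10}$ put $h=e_{5-j}$. In $\g_7$ put $h=e_3,e_4,e_1,e_2$ for $j=1,2,3,4$ respectively. Then $z=[h,g]=\pm a_je_5$ generates $Z$, and $hgh^{-1}=gz$. If $\psi$ is the character of a representation as in the statement, then $z$ acts by a scalar other than $1$, and so $\psi(g)=0$. Thus $\psi$ is supported on $Z$, and $\langle\psi,\psi\rangle=1$ gives $\psi(1)^2=[G:Z]=p^4$. This proves the first assertion.

If $B$ is an abelian subgroup, then so is $BZ$. Every irreducible degree is then at most $[G:BZ]$, and hence $[BZ:Z]\le p^2$.
\end{proof}

\begin{lem}\label{even}
The automorphism $\iota$ acts trivially on $\Ch(G)/\Dec(G)$.
\end{lem}

\begin{proof}
Let $\rho$ be irreducible of degree greater than one. By \eqref{twist}, it suffices to show that after twisting $\rho$ by an element of $\wh G$, the representation $\iota^*\rho$ is isomorphic to $\rho$ or to $\rho^\vee$. If $\rho$ is nontrivial on $Z$, this follows from Lemma~\ref{faithful}, since $\iota$ acts on $Z$ by $\pm1$.

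Otherwise $\rho=\Ind_A^Q\varphi$ for some $\varphi\in\wh A$. Write $\varphi=(\varphi_2,\varphi_3,\varphi_4)$, where $\varphi_i=\varphi(e_i)$. Suppose that $G=G_7$, or that $G=G_{10}$ and $\varphi_4=0$. Then the character $(\varphi_2,0,\varphi_4)$ is invariant under $e_1$, so it extends to $Q$. After a twist we may therefore assume that $\varphi=(0,\varphi_3,0)$. Now $\varphi\circ\iota=-\varphi$, and so $\iota^*\rho\simeq\rho^\vee$.

Finally, suppose that $G=G_{10}$ and $\varphi_4\neq0$. Conjugation by the $n$-th power of $e_1$ sends $e_3\in A$ to $e_3+ne_4$. Replacing $\varphi$ by a conjugate, which does not change $\rho$, we may assume that $\varphi_3=0$. Then $\varphi\circ\iota=\varphi$, and so $\iota^*\rho\simeq\rho$.
\end{proof}

\subsection{An unramified class}

Put $t=e_2\wedge e_3\wedge e_4\in H_3(Q,\Z)$.

\begin{lem}\label{kernel}
If $\theta\in H^3(Q,\Q/\Z)$ inflates to an element of $\Dec(G)$, then $\langle\theta,t\rangle=0$.
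\end{lem}

\begin{proof}
Since $Z\subseteq[G,G]$, inflation maps $\Dec(Q)$ onto $\Dec(G)$. The classes in $\Dec(Q)$ are atoral, so we may assume that $\theta$ inflates to zero. As $Z$ is cyclic, \eqref{d2} shows that $\theta$ is the image of $\varepsilon\cup\chi$ for some $\chi\in H^1(Q,\F_p)$, where $\varepsilon\in H^2(Q,\F_p)$ is the class of the extension $G$. Hence
\[\langle\theta,t\rangle=\pm(\omega\wedge\chi)(e_2,e_3,e_4),\]
where $\omega(a,b)=\langle\varepsilon,a\wedge b\rangle$ is the commutator form on $A$, up to sign. The radical of $\omega$ contains $e_3$ if $G=G_7$, and it contains $e_4$ if $G=G_{10}$. In either case this basis vector lies in $[Q,Q]$, and so it is also killed by $\chi$. Thus $\omega\wedge\chi$ vanishes on $A$.
\end{proof}

\begin{prop}\label{prop seven ten}
The groups $H^3_\nr(G_7)$ and $H^3_\nr(G_{10})$ are nonzero.
\end{prop}

\begin{proof}
The projection $f:A\rtimes\langle e_1\rangle\to A$ is a $1$-cocycle of $Q$ with values in $A$. The determinant $A^{\otimes3}\to\F_p$ with respect to the basis $e_2,e_3,e_4$ is $Q$-invariant, because $Q$ acts unipotently. Let $\theta_0\in H^3(Q,\Q/\Z)$ be the image of $f\cup f\cup f$ under this map. Its restriction to $A$ is represented by the cocycle $(a,b,c)\mapsto\det(a,b,c)$. In the bar complex, $t$ is the alternating sum of the six permutations of $[e_2|e_3|e_4]$. So $\langle\theta_0,t\rangle=\pm6\in\F_p$.

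Let $\theta=\theta_0-\iota^*\theta_0$. Since $\iota_*t=-t$ and $p\ge5$, we have $\langle\theta,t\rangle=\pm12\ne0$. Let $\xi$ be the inflation of $\theta$ to $G$; it satisfies $\iota^*\xi=-\xi$.

If $\xi$ were in $\Ch(G)$, then Lemma~\ref{even} would give $2\xi=\xi-\iota^*\xi\in\Dec(G)$. This contradicts Lemma~\ref{kernel}, applied to $2\theta$. So $\xi\notin\Ch(G)$.

By Lemma~\ref{faithful}, the images in $Q$ of three commuting elements of $G$ generate a group $B$ of order at most $p^2$, and $\Lambda^3B=0$. Hence $\xi$ is atoral. The result follows from Lemma~\ref{criterion}(b).
\end{proof}

\section{The family $\Phi_6$}\label{six}

In this section $G=G_6$. The class that we use here is not obtained by inflation. It arises from a relation in the cohomology ring of the quotient of $G$ by its center.

The center of $G$ is $Z=\langle e_4,e_5\rangle$, and $H=G/Z$ is the Heisenberg group of order $p^3$ and exponent $p$. Let $V=H/\langle e_3\rangle$ be the abelianization of $G$, and let $x,y\in H^1(V,\F_p)$ be the basis dual to $e_1,e_2$. We write $X=\delta x$ and $Y=\delta y$, and we use the same letters for their inflations, restrictions and reductions modulo $p$. Let $\iota$ be the automorphism $\operatorname{diag}(-1,-1,1,-1,-1)$ of $G$. It acts by $-1$ on both $V$ and $Z$.

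\subsection{A relation for the Heisenberg group}

Let $\tau:\wh Z=H^2(Z,\Z)\to H^3(H,\Z)$ be the transgression, i.e., the differential $d_3$ in the integral spectral sequence of $Z\to G\to H$. It commutes with $\iota$. It is injective, because $Z\subseteq[G,G]$ and so no nonzero character of $Z$ extends to $G$.

The next lemma can be read off from Lewis's description of the ring $H^*(H,\Z)$ in \cite{Lew}. We give a direct proof.

\begin{lem}\label{heisenberg}
\begin{enumerate}[(a)]
\item The restriction map $H^4(H,\Z)\to H^4(\langle e_3\rangle,\Z)$ is zero.
\item There is a basis $\lambda_1,\lambda_2$ of $\wh Z$ such that $X\,\tau(\lambda_2)=Y\,\tau(\lambda_1)$ in $H^5(H,\Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the K\"unneth formula, $H^3(V,\Z)$ has order $p$ and is generated by $\delta(xy)$, whose reduction is $Xy-Yx$. Similarly $H^5(V,\Z)$ is generated by $X\delta(xy)$ and $Y\delta(xy)$. In particular $\iota$ acts on $H^5(V,\Z)$ by $-1$.

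Consider the integral spectral sequence of $\langle e_3\rangle\to H\to V$. Let $s$ generate $H^2(\langle e_3\rangle,\Z)$. The odd rows vanish, so $E_3=E_2$, and $E_3^{i,2j}=H^i(V,\F_p)\,s^j$ for $j\ge1$. The character $s$ does not extend to $H$, and hence $d_3s\ne0$. After rescaling $s$ we have $d_3s=\delta(xy)$. The Leibniz rule gives
\begin{equation}\label{square}
d_3(s^2)=2(Xy-Yx)\,s\neq0,
\end{equation}
which proves (a).

Since $E_\infty^{3,0}=0$, the group $H^3(H,\Z)$ embeds in $E_2^{1,2}=\F_p\,xs\oplus\F_p\,ys$. As $\tau$ is injective and $\wh Z$ has order $p^2$, there is a basis $\lambda_1,\lambda_2$ of $\wh Z$ such that $\tau(\lambda_1)$ and $\tau(\lambda_2)$ map to $xs$ and $ys$. The class $r=X\tau(\lambda_2)-Y\tau(\lambda_1)$ lies in $F^3H^5(H,\Z)$. Its image in $E_\infty^{3,2}$ is represented by $(Xy-Yx)s$, and so it vanishes by \eqref{square}. Thus $r$ lies in $F^4=F^5$; that is, it is inflated from $V$. Hence $\iota^*r=-r$. On the other hand, $\iota$ changes the sign of each of $X,Y,\lambda_1,\lambda_2$, so that $\iota^*r=r$. Since $r$ has odd order, it is zero.
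\end{proof}

\subsection{An unramified class}

Let $B=\langle e_1\rangle\times Z\simeq\F_p^3$. We extend characters of $Z$ to $B$ by letting them vanish on $e_1$. Then $X,\lambda_1,\lambda_2$ is a basis of $\wh B$. The map $\Sym^2\wh B\to H^4(B,\Z)$ is injective, and so $X\lambda_2$ is not a multiple of $X^2$.

\begin{lem}\label{nu}
There is a class $\nu\in H^4(G,\Z)$ such that $\iota^*\nu=\nu$ and $\nu|_B\in X\lambda_2+\F_p X^2$.
\end{lem}

\begin{proof}
In the integral spectral sequence of $Z\to G\to H$, consider the element $X\lambda_2-Y\lambda_1$ of $E_2^{2,2}$. The differential $d_2$ takes it into the zero row $E_2^{*,1}$. By Lemma~\ref{heisenberg}(b), it is also killed by $d_3$, and the later differentials vanish for reasons of degree. So it represents a class $\nu_0\in F^2H^4(G,\Z)$.

Now restrict to the extension $Z\to B\to\langle e_1\rangle$, on which $Y$ vanishes. By naturality, $\nu_0|_B$ and $X\lambda_2$ are elements of $F^2H^4(B,\Z)$ with the same image in $E_\infty^{2,2}$. Their difference therefore lies in $F^3=F^4=\F_pX^2$. Since $\iota$ acts on $B$ by $-1$, it fixes $X\lambda_2$ and $X^2$. The group $H^4(G,\Z)$ has odd order, so we may take $\nu=\frac12(\nu_0+\iota^*\nu_0)$.
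\end{proof}

\begin{lem}\label{chern six}
Every class in $\Ch(G)$ restricts on $B$ to a multiple of $X^2$.
\end{lem}

\begin{proof}
The elements of $\wh G$ vanish on $Z$, so the assertion holds for $\Dec(G)$. Let $\rho$ be irreducible of degree greater than one. The square of its degree is at most $[G:Z]=p^3$. So the degree is $p$, and $\rho$ is induced from a homomorphism $\varphi:M\to\C^\times$ on a normal subgroup $M$ of index $p$.

We claim that $\det\rho(g)=1$ for all $g\in G$. If $g\notin M$, then $\rho(g)$ permutes $p$ lines cyclically and $\rho(g)^p=1$. Its eigenvalues are then the $p$-th roots of unity, whose product is $1$. If $g\in M$, choose $h\notin M$. Since $G$ has exponent $p$,
\[\det\rho(g)=\prod_{n=0}^{p-1}\varphi(h^ngh^{-n})=\varphi\bigl((gh)^ph^{-p}\bigr)=1.\]

Let $\lambda\in\wh Z$ be the central character of $\rho$. Then $\rho|_B$ is a sum of characters $\lambda+m_jX$ for $j=1,\dots,p$, with $m_j\in\F_p$. The claim for $g=e_1$ says that $\sum m_j=0$. Therefore
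\[c_2(\rho)|_B=\binom p2\lambda^2+(p-1)\Bigl(\sum_j m_j\Bigr)\lambda X+\Bigl(\sum_{i<j}m_im_j\Bigr)X^2\]
is a multiple of $X^2$.
\end{proof}

\begin{lem}\label{atoral six}
Every $\iota$-invariant class in $H^3(G,\Q/\Z)$ is atoral.
\end{lem}

\begin{proof}
For each $g\notin Z$ the map $\ad g$ has rank two, so $C_G(g)=\langle g\rangle\times Z$. Any commuting triple lies in a subgroup of this form, and its class in $H_3(G,\Z)$ is then a multiple of $g\wedge e_4\wedge e_5$. The latter is the image of $g\otimes(e_4\wedge e_5)$ under the map
\[H_1(G,\Z)\otimes H_2(Z,\Z)\to H_3(G\times Z,\Z)\to H_3(G,\Z)\]
induced by multiplication. This map commutes with $\iota$, which acts by $-1$ on $H_1(G,\Z)=V$ and trivially on $H_2(Z,\Z)=\Lambda^2Z$. So $\iota$ changes the sign of $g\wedge e_4\wedge e_5$. The value of an invariant class on this element has odd order and is its own negative, and hence it is zero.
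\end{proof}

\begin{prop}\label{prop six}
The group $H^3_\nr(G_6)$ is nonzero.
\end{prop}

\begin{proof}
The class $\nu$ of Lemma~\ref{nu} is not in $\Ch(G)$ by Lemma~\ref{chern six}, and it is atoral by Lemma~\ref{atoral six}. Apply Lemma~\ref{criterion}(b).
\end{proof}

\section{The remaining families}\label{vanishing}

Here we show that $H^3_\nr$ vanishes for the other seven families, and we complete the proofs. No novelty is claimed for the two vanishing statements. The first is a result of Kang \cite{Kan}, and the Galois cohomology of extraspecial groups was studied in \cite{TY}. We include proofs for completeness.

\begin{prop}\label{cyclic quotient}
If a finite group $G$ has an abelian normal subgroup $A$ with cyclic quotient, then $\C(G)$ is retract rational over $\C$.
\end{prop}

\begin{proof}
The regular representation $W$ is the sum of the representations $\Ind_A^G\varphi$ for $\varphi\in\wh A$. So it has a basis in which $G$ acts monomially and $A$ acts diagonally. Let $T\subset W$ be the coordinate torus. Then $G/A$ acts on the torus $T/A$ by group automorphisms composed with translations.

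Let $L$ be a one-dimensional representation of $G$ with kernel $A$, and let $K=\C(L)^G$, a rational function field in one variable. The field $E=\C(W\oplus L)^G$ is the function field of the twist of $T/A$ by the cyclic extension $\C(L)/K$. This twist is a torsor under a $K$-torus split by $\C(L)$, and the torsor is trivial because $K$ is a $C_1$ field. A torus with a cyclic splitting field is retract rational \cite{EM}, \cite{Sal84b}. Hence $E$ is retract rational over $K$, and so over $\C$ by transitivity \cite{Kan}. Finally, $E$ is rational over $\C(G)$ by Hilbert's Theorem~90.
\end{proof}

\begin{prop}\label{prop five}
We have $H^3_\nr(G_5)=0$.
\end{prop}

\begin{proof}
Let $G=G_5$, $Z=\langle e_5\rangle$ and $V=G/Z$. Write $H^*(V,\F_p)=\Sym(V^*)\otimes\Lambda(V^*)$, with the polynomial generators in degree two. The class of the extension is a symplectic form $\omega\in\Lambda^2V^*$. By Theorem~\ref{peyre} and Lemma~\ref{criterion}(a), it suffices to show that every atoral class $\xi$ lies in $\Dec(G)$.

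The group $Z$ is the center of the Heisenberg subgroup $\langle e_1,e_2,e_5\rangle$, so $\xi|_Z=0$ by Lemma~\ref{heisenberg}(a). In the spectral sequence with coefficients in $\Q/\Z$, the class $\xi$ therefore lies in $F^2$. Its image in $E_\infty^{2,1}\subseteq H^2(V,\F_p)$ has the form $b+\alpha$, with $b\in\Sym^1V^*$ and $\alpha\in\Lambda^2V^*$. By \eqref{d2} we have $\delta((b+\alpha)\omega)=0$, and hence
\[b\,\beta(\omega)+\beta(\alpha\omega)=0.\]
The two terms lie in $\Sym^2\otimes\Lambda^1$ and $\Sym^1\otimes\Lambda^3$ respectively, so both vanish. Since $\beta$ is injective on $\Lambda^iV^*$ for $i>0$, we obtain $b=0$ and $\alpha\omega=0$.

Let $g,h\in G$ be commuting elements with independent images in $V$. Put $B=\langle g,h\rangle\times Z$, and let $z\in H^1(B,\F_p)$ be the projection to $Z$. For a suitable choice of sign, $\xi|_B\pm\alpha\cup z$ is inflated from $B/Z$. Thus $\alpha(g,h)=\pm\langle\xi,g\wedge h\wedge e_5\rangle=0$. So $\alpha$ vanishes on every $\omega$-isotropic plane, and it is therefore a multiple of $\omega$. As $\alpha\omega=0$ and $\omega^2\ne0$, we get $\alpha=0$.

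It follows that $\xi$ is inflated from $H^4(V,\Z)=\Dec(V)\oplus\delta(\Lambda^3V^*)$. But $\Lambda^3V^*=\omega\wedge V^*$ because $\dim V=4$, and $\omega$ inflates to zero on $G$. Hence $\xi\in\Dec(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{families}, we need to consider only one group in each family. Propositions~\ref{prop seven ten} and~\ref{prop six} give the nonvanishing for $\Phi_6$, $\Phi_7$ and $\Phi_{10}$. Proposition~\ref{prop five} gives the vanishing for $\Phi_5$. For the other six families, $\C(G)$ is retract rational by Proposition~\ref{cyclic quotient}, and so $H^3_\nr(G)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{noether}]
Suppose that $k(G)$ is retract rational over a field $k$ of characteristic zero. The maps that exhibit the retraction are defined over a finitely generated subfield of $k$, and this subfield embeds in $\C$. So $\C(G)$ is retract rational and $H^3_\nr(G)=0$. By Theorem~\ref{main}, the group $G$ is then not in $\Phi_6$ or $\Phi_7$. The vanishing of $H^2_\nr(G)$ for those two families is proved in \cite{HKK}, and this gives (a).

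For (b), if $G$ is not in $\Phi_5$ and $H^3_\nr(G)=0$, then by Theorem~\ref{main} it belongs to one of the six families covered by Proposition~\ref{cyclic quotient}. The converse holds for every finite group.
\end{proof}

\begin{thebibliography}{HKY20}

\bibitem[Bog88]{Bog} F.~A. Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR Izv. \textbf{30} (1988), 455--485.

\bibitem[BB13]{BB} F.~Bogomolov and C.~B\"ohning, \emph{Isoclinism and stable cohomology of wreath products}, in: Birational geometry, rational curves, and arithmetic, Springer, 2013, 57--76.

\bibitem[Bro82]{Bro} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CK01]{CK} H.~Chu and M.~Kang, \emph{Rationality of $p$-group actions}, J. Algebra \textbf{237} (2001), 673--690.

\bibitem[CTO89]{CTO} J.-L. Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

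\bibitem[EM75]{EM} S.~Endo and T.~Miyata, \emph{On a classification of the function fields of algebraic tori}, Nagoya Math. J. \textbf{56} (1975), 85--104.

\bibitem[HS53]{HS} G.~Hochschild and J.-P. Serre, \emph{Cohomology of group extensions}, Trans. Amer. Math. Soc. \textbf{74} (1953), 110--134.

\bibitem[HKK13]{HKK} A.~Hoshi, M.~Kang and B.~Kunyavski\u{\i}, \emph{Noether's problem and unramified Brauer groups}, Asian J. Math. \textbf{17} (2013), 689--714.

\bibitem[HKY16]{HKY16} A.~Hoshi, M.~Kang and A.~Yamasaki, \emph{Degree three unramified cohomology groups}, J. Algebra \textbf{458} (2016), 120--133.

\bibitem[HKY20]{HKY20} A.~Hoshi, M.~Kang and A.~Yamasaki, \emph{Degree three unramified cohomology groups and Noether's problem for groups of order $243$}, J. Algebra \textbf{544} (2020), 262--301.

\bibitem[Jam80]{Jam} R.~James, \emph{The groups of order $p^6$ ($p$ an odd prime)}, Math. Comp. \textbf{34} (1980), 613--637.

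\bibitem[Kan12]{Kan} M.~Kang, \emph{Retract rational fields}, J. Algebra \textbf{349} (2012), 22--37.

\bibitem[Khu98]{Khu} E.~I. Khukhro, \emph{$p$-automorphisms of finite $p$-groups}, London Math. Soc. Lecture Note Series 246, Cambridge University Press, 1998.

\bibitem[Lew68]{Lew} G.~Lewis, \emph{The integral cohomology rings of groups of order $p^3$}, Trans. Amer. Math. Soc. \textbf{132} (1968), 501--529.

\bibitem[Mer08]{Mer} A.~Merkurjev, \emph{Unramified elements in cycle modules}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 51--64.

\bibitem[Mor12]{Mor} P.~Moravec, \emph{Groups of order $p^5$ and their unramified Brauer groups}, J. Algebra \textbf{372} (2012), 420--427.

\bibitem[Pey99]{Pey99} E.~Peyre, \emph{Application of motivic complexes to negligible classes}, in: Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999, 181--211.

\bibitem[Pey08]{Pey08} E.~Peyre, \emph{Unramified cohomology of degree $3$ and Noether's problem}, Invent. Math. \textbf{171} (2008), 191--225.

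\bibitem[Sal84a]{Sal84a} D.~J. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[Sal84b]{Sal84b} D.~J. Saltman, \emph{Retract rational fields and cyclic Galois extensions}, Israel J. Math. \textbf{47} (1984), 165--215.

\bibitem[Sal95]{Sal95} D.~J. Saltman, \emph{Brauer groups of invariant fields, geometrically negligible classes, an equivariant Chow group, and unramified $H^3$}, Proc. Sympos. Pure Math. 58, Part 1, Amer. Math. Soc., 1995, 189--246.

\bibitem[TY11]{TY} M.~Tezuka and N.~Yagita, \emph{The image of the map from group cohomology to Galois cohomology}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4475--4503.

\bibitem[Tot99]{Tot} B.~Totaro, \emph{The Chow ring of a classifying space}, in: Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999, 249--281.

\end{thebibliography}

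\end{document}
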